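\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde x}

\begin{document}

\title[LTE with energy-dependent speeds]{Local thermal equilibrium far from equilibrium for a stochastic gas with energy-dependent speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nonequilibrium steady state of a one-dimensional stochastic gas in which a particle of energy $x$ jumps at rate $\sqrt x$ and exchanges energy with the particles at its site. The two ends of the chain are coupled to baths whose temperatures and densities are arbitrary. We prove local thermal equilibrium at every point in the infinite volume limit, identify the nonlinear temperature and density profiles, and obtain Fourier's law with conductivity proportional to $n\sqrt T$. The profiles are those of the scheme of Eckmann and Young, in which local equilibrium is an assumption. The proof uses neither duality nor monotonicity. It rests on a Lyapunov functional for the coupled transport of mass and energy which, unlike the relative entropy, is shown to decrease for all boundary data.
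\end{abstract}

\section{Introduction}

A system held between two different baths is expected to reach a nonequilibrium steady state (NESS) that resembles a Gibbs state near each point and that conducts heat according to Fourier's law. Li, N\'andori and Young \cite{LNY} proved the first property, local thermal equilibrium (LTE), for a class of models in which energy is carried by moving particles. Their proof depends on a simplification: all particles jump at the same rate, whatever their energy. The positions are then independent random walks, and energies can be traced back to the baths by duality.

In the mechanical and stochastic chains that motivated their work \cite{EY06,LY10}, a particle of energy $x$ has speed $\sqrt x$. Temperature then drives mass, mass carries temperature, and the duality is lost. The profiles in \cite{EY06,LY10} were derived by assuming local equilibrium. In this paper we prove LTE for a gas with these physical speeds, with no restriction on the baths.

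The model, described precisely in Sect.~2.1, is as follows. Particles move on $\{1,\dots,L-1\}$, a particle of energy $x$ jumping to each neighboring site at rate $\sqrt x$. Two particles at the same site may collide, in which case their total energy is split uniformly at random. Baths at $0$ and $L$ emit and absorb particles. For arbitrary bath temperatures and densities, we show that as $L\to\infty$:

\smallskip
(1) the empirical density and temperature converge to the profiles for which $n\sqrt T$ and $nT^{3/2}$ are affine;

(2) near every macroscopic point, the NESS converges to the Gibbs state with the local density and temperature;

(3) the heat current is $-\frac{3\sqrt\pi}{4}n\sqrt T$ times the gradient of this local temperature.
\smallskip

Entropy production estimates show that the NESS is locally a \emph{mixture} of Gibbs states. The difficulty is to show that the mixture is trivial. The macroscopic equations form a degenerate, fully coupled system with no comparison principle, and one has to exclude that the NESS lives on a time-dependent solution of it. The usual relative entropy estimate has error terms that can be absorbed only when the gradients are small.

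Two ideas overcome this. The first is a Lyapunov functional, an entropy of the energy weighted by the mean particle flux, which decreases for all boundary data (Sect.~4). The second is a way of evaluating such functionals on the particle system that is linear in the particle density (Sect.~5). With this choice, the terms that cannot be estimated, coming from frozen clusters and from fast particles in a vacuum, have a favorable sign.

The result has two limitations. First, our particles collide with each other, whereas those of \cite{EY06,LNY} exchange energy with fixed tanks. The heat capacity of the tanks breaks a scaling that the functional uses, and we do not settle the model of \cite{EY06} itself. Second, the Lyapunov identity holds in every dimension, but our passage from particles to profiles is one-dimensional.

\bigskip\noindent
{\bf Related works.} See \cite{BLRB00} for background on Fourier's law. LTE was proved by duality, for rates independent of energy, in \cite{KMP82,RY07,LNY,N16}. For gradient lattice gases with one conserved quantity, see \cite{ELS90,FLM11}. Peng, Deng and Zou \cite{PDZ} recently proved LTE and Fourier's law at arbitrary bath temperatures for a nongradient chain with energy-dependent rates, in which energy is the only conserved quantity. With several conserved quantities, a hydrodynamic limit for a boundary driven lattice gas is proved in \cite{S09}. Fourier's law was derived from the stationary Boltzmann equation for small temperature differences; see \cite{EGKM} and the references there. We know of no earlier proof of LTE, arbitrarily far from equilibrium, for a gas whose particles move at speed $\sqrt x$.

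Our macroscopic system is an energy-transport model. Zamponi and J\"ungel \cite{ZJ} used entropies of power type to construct weak solutions of such models. Lyapunov functionals for boundary driven diffusions are studied in \cite{BLMV}. We borrow the entropy production method of \cite{GPV,ELS90}, quadratic $H^{-1}$ estimates of the kind surveyed in \cite{P10}, and the idea of an entropy--entropy flux pair \cite{Lax}.

\section{Model and Results}

\subsection{Model description}

A configuration $\eta$ is a finite unordered collection of particles. Particle $k$ has position $X_k\in\{1,\dots,L-1\}$ and energy $x_k>0$, and we write $y_k=X_k/L$. For $n,T>0$ let
$$m_{n,T}(dx)=\frac nT e^{-x/T}dx .$$
Fix any bath parameters $n_-,T_-,n_+,T_+>0$ and put $m_\pm=m_{n_\pm,T_\pm}$. The Markov process, with generator $\LL$, has three kinds of moves.

\begin{itemize}
\item \emph{Jumps.} Particle $k$ jumps to each of $X_k\pm1$ at rate $\sqrt{x_k}$. It is removed if it reaches $0$ or $L$.
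\item \emph{Collisions.} Each unordered pair at the same site collides at rate $1$. The energies $(x,\tx)$ become $(ps,(1-p)s)$, where $s=x+\tx$ and $p$ is uniform on $(0,1)$.
\item \emph{Injections.} Particles enter at site $1$ with intensity $\sqrt x\,m_-(dx)$, and at site $L-1$ with intensity $\sqrt x\,m_+(dx)$.
\end{itemize}

If both baths have parameters $(n,T)$, the process is reversible for the \emph{Gibbs state} in which the sites carry independent Poisson processes of intensity $m_{n,T}$.

Let $n_i,e_i,a_i,b_i$ be the sums of $1,x_k,x_k^{1/2},x_k^{3/2}$ over the particles at site $i$. Their means in the Gibbs state are
\begin{equation}\label{eos}
n,\qquad e=nT,\qquad a=\tfrac{\sqrt\pi}{2}\,n\sqrt T,\qquad b=\tfrac32aT .
\end{equation}
We give $(a_0,b_0)$ and $(a_L,b_L)$ the constant values corresponding to the baths. The particle and energy currents from $i$ to $i+1$ are then $a_i-a_{i+1}$ and $b_i-b_{i+1}$.

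Let $\bar a,\bar b$ be the affine functions on $[0,1]$ that take the bath values at the endpoints. Define $\bar n,\bar T,\bar e$ from them by \eqref{eos}, and let $\bar m_y=m_{\bar n(y),\bar T(y)}$. Explicitly,
$$\bar T(y)=\frac{(1-y)n_-T_-^{3/2}+y\,n_+T_+^{3/2}}{(1-y)n_-T_-^{1/2}+y\,n_+T_+^{1/2}},\qquad
\bar n(y)=\frac{(1-y)n_-T_-^{1/2}+y\,n_+T_+^{1/2}}{\bar T(y)^{1/2}} .$$

\subsection{Statement of results}

\begin{proposition}\label{p:ness}
For each $L$ the process has a unique invariant probability measure $\mu_L$. Under it, $\E a_i=\bar a(i/L)$ and $\E b_i=\bar b(i/L)$.
\end{proposition}

The following theorems hold for all $n_\pm,T_\pm>0$.

\begin{theorem}[\bf Macroscopic profiles]\label{t:prof}
Let $\varphi(y,x)$ be continuous on $[0,1]\times[0,\infty)$, vanish for $y$ near $0$ and $1$, and satisfy $|\varphi|\le C(1+x)$. Then, in $\mu_L$-probability,
$$\frac1L\sum_k\varphi(y_k,x_k)\longrightarrow\int_0^1\!\!\int\varphi(y,x)\,\bar m_y(dx)\,dy .$$
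\end{theorem}

\begin{theorem}[\bf LTE]\label{t:lte}
Let $S\subset\mathbb Z$ be finite. Suppose that $i_L+S\subset\{1,\dots,L-1\}$ and $i_L/L\to y\in[0,1]$. Then the configuration on $i_L+S$ converges in distribution to the Gibbs state with parameters $(\bar n(y),\bar T(y))$: the particle numbers become independent Poisson variables of mean $\bar n(y)$, and given the numbers, the energies become independent exponentials of mean $\bar T(y)$. The mean energy at each of these sites converges to $\bar n(y)\bar T(y)$.
\end{theorem}

\begin{theorem}[\bf Fourier's law]\label{t:four}
Let $j^n_L,j^e_L$ be the stationary particle and energy currents. With $\bar n,\bar T$ the local density and temperature of Theorem \ref{t:lte},
$$Lj^n_L=-\tfrac{\sqrt\pi}{2}\big(\bar n\sqrt{\bar T}\big)',\qquad
L\big(j^e_L-\tfrac32\bar T j^n_L\big)=-\tfrac{3\sqrt\pi}{4}\,\bar n\sqrt{\bar T}\;\bar T' .$$
\end{theorem}

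Here $\frac32\bar T$ is the mean energy of a jumping particle, so $j^e_L-\frac32\bar Tj^n_L$ is the conductive part of the energy current.

\section{Preliminary estimates}

Constants $c,C>0$ may depend on the baths but never on $L$, unless this is indicated. Primes denote derivatives in the macroscopic position.

\subsection{Moments}

Write
$$\langle\varphi\rangle_1=\frac1L\E\sum_k\varphi(x_k),\qquad
\langle\varphi\rangle_2=\frac1L\E\sum_{k\ne l,\ X_k=X_l}\varphi(x_k,x_l).$$
In $\langle\cdot\rangle_2$ the variables are called $x,\tx$, and $s=x+\tx$. Let $\nu$ be the Lebesgue--Poisson measure on configurations: on those with $N$ particles, it is $1/N!$ times the $N$-fold product of counting measure in position and Lebesgue measure in energy.

\begin{lemma}\label{l:mom}
Proposition \ref{p:ness} holds, $\mu_L$ is equivalent to $\nu$, and
\begin{equation}\label{mom}
\langle1+x^{3/2}\rangle_1+\langle s^{1/2}+s^2\rangle_2\le C,\qquad\text{hence}\qquad \frac1L\sum_i\E a_i^2\le C .
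\end{equation}
\end{lemma}

\begin{proof}
We first take expectations for the process started from the empty configuration $\emptyset$, averaged over the time interval $[0,t]$. The number of particles and the total energy are at most what has been injected, so all moments are finite. If $\Psi\ge0$ has polynomial growth and $\Psi(\emptyset)=0$, then $\E\LL\Psi=\Psi^t\ge0$, where $\Psi^t$ is $1/t$ times the mean of $\Psi$ at time $t$.

Let $G(i,j)=\min(i,j)(L-\max(i,j))/L$. Then
\begin{equation}\label{lin}
\LL\sum_jG(i,j)n_j=\bar a(i/L)-a_i,\qquad \LL\sum_jG(i,j)e_j=\bar b(i/L)-b_i .
\end{equation}
Hence $\langle x^{1/2}+x+x^{3/2}\rangle_1\le C$.

For $\varphi,\tilde\varphi\in\{1,x\}$ let $\Psi_{\varphi\tilde\varphi}=\sum_{k,l}G(X_k,X_l)\varphi(x_k)\tilde\varphi(x_l)$. Collisions do not change it. The second difference of $G(\cdot,j)$ is $-\delta_j$, and that of $i\mapsto G(i,i)$ is $-2/L$. So, with $F^1=\bar a$ and $F^x=\bar b$,
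\begin{align*}
\LL\Psi_{\varphi\tilde\varphi}={}&-\sum_{k\ne l,\ X_k=X_l}(\sqrt{x_k}+\sqrt{x_l})\varphi(x_k)\tilde\varphi(x_l)-\frac2L\sum_k\sqrt{x_k}\,\varphi(x_k)\tilde\varphi(x_k)\\
&+\sum_k\big(F^\varphi(y_k)\tilde\varphi(x_k)+F^{\tilde\varphi}(y_k)\varphi(x_k)\big)+O(1).
\end{align*}
Put $Y=1+\langle1\rangle_1$. The three choices of $(\varphi,\tilde\varphi)$ give
\begin{gather*}
\langle\sqrt x\rangle_2+\Psi_{11}^t/L\le CY,\qquad \langle x^{3/2}\tx\rangle_2+\Psi_{xx}^t/L\le C,\\
Y\le C\big(1+\langle x\sqrt{\tx}+x^{3/2}\rangle_2+\Psi_{1x}^t/L\big).
\end{gather*}
Since $G$ is positive definite, $\Psi_{1x}^t/L\le C\sqrt Y$. By Cauchy--Schwarz, $\langle x\sqrt{\tx}\rangle_2^2\le\langle x^{3/2}\tx\rangle_2\langle\sqrt x\rangle_2\le CY$.

A collision changes $x^{3/2}+\tx^{3/2}$ on average by at most
$$-\tfrac15(x^{3/2}+\tx^{3/2})+\tfrac45(x\sqrt{\tx}+\tx\sqrt x),$$
and it changes $x^2+\tx^2$ on average by $(4x\tx-x^2-\tx^2)/3$. Taking $\Psi=\sum x_k^{3/2}$ and $\Psi=\sum x_k^2$, we obtain
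$$\langle x^{3/2}\rangle_2\le4\langle x\sqrt{\tx}\rangle_2+C,\qquad \langle x^2\rangle_2\le2\langle x\tx\rangle_2+C .$$
The first inequality gives $Y\le C\sqrt Y$, so $Y\le C$. The second, with $2x\tx\le x^{3/2}\tx+\sqrt x\,\tx$, gives $\langle x^2\rangle_2\le C$. Thus \eqref{mom} holds for the time averages, uniformly in $t$.

Suppose now that the number of particles and the total energy are at most $N$. Then the system is empty at time $1$ with probability at least $c(N,L)>0$. Indeed, for each particle in turn, inject a particle with energy in $[1,2]$, walk it to the given one, let them collide with $p\in[\frac13,\frac23]$, and walk both out. The number of these moves is bounded, their rates are bounded below, and the total rate is bounded above.

It follows that the process started from $\emptyset$ spends a positive fraction of time there. The mean return time is therefore finite, and the time averages converge in total variation to an invariant law $\mu_L$. It is unique because $\emptyset$ is accessible from every state, and an irreducible Markov process has at most one invariant probability \cite[Ch.~10]{MT}. Fatou's lemma gives \eqref{mom}, and then \eqref{lin} gives the means of $a_i$ and $b_i$.

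Every move preserves absolute continuity, so $\mu_L\ll\nu$. Conversely, $\mu_L(\emptyset)>0$, and from $\emptyset$ any configuration is reached with positive density by injecting its particles and walking them into place.
\end{proof}

\subsection{Entropy production}

From now on $\E$ refers to $\mu_L$, or to its limit in Sect.~3.3. Let $f=d\mu_L/d\nu$ and define
$$r_i(\eta,x)=\sqrt x\,\frac{f(\eta+\delta_{i,x})}{f(\eta)},\qquad 1\le i\le L-1 .$$
Let $r_0,r_L$ be the densities of $\sqrt x\,m_-$ and $\sqrt x\,m_+$. Symmetry of $\nu$ in the particles gives the Mecke formula
\begin{equation}\label{mecke}
\E\sum_{k:\,X_k=i}\sqrt{x_k}\,h(\eta\setminus k,x_k)=\E\int r_i(\eta,x)h(\eta,x)\,dx .
\end{equation}
The involution $\iota(x,\tx,p)=(ps,(1-p)s,x/s)$ preserves Lebesgue measure. With $f_i=f(\eta+\delta_{i,x}+\delta_{i,\tx})$, set
$$\mathcal I=L\sum_{i=0}^{L-1}\int(\sqrt{r_{i+1}}-\sqrt{r_i})^2dx,\qquad
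\mathcal C_i=\int(\sqrt{f_i}-\sqrt{f_i\circ\iota})^2\,d\nu\,dx\,d\tx\,dp .$$

\begin{lemma}\label{l:ent}
$\E\mathcal I\le C$ and $\sum_i\mathcal C_i\le C/L$.
\end{lemma}

\begin{proof}
Let $\phi$ be $\log f$ truncated to $[-M,M]$. We apply stationarity to $\phi$ times the indicator of having at most $N$ particles, and let $N\to\infty$. The collision terms converge monotonically, being nonpositive for each particle number. The other terms converge because their rates are integrable.

An increment of $\phi$ is the increment of $\log f$ times a factor $\vartheta_M\in[0,1]$, which tends to $1$ as $M\to\infty$. By \eqref{mecke}, an interior bond contributes
$$-\E\int\vartheta_M(r_{i+1}-r_i)\log(r_{i+1}/r_i)\,dx .$$
The bond $(0,1)$ contributes the same expression with $i=0$, plus
$$\E\int\vartheta_M(r_0-r_1)\big(\log(n_-/T_-)-x/T_-\big)dx .$$
By dominated convergence and Proposition \ref{p:ness}, this tends to a linear combination of $a_0-\E a_1$ and $b_0-\E b_1$, which is $O(1/L)$. The other end is similar. Collisions at $i$ contribute $-\frac14\int\vartheta_M(f_i-f_i\circ\iota)\log(f_i/f_i\circ\iota)$. Conclude by Fatou's lemma and $(u-v)\log(u/v)\ge4(\sqrt u-\sqrt v)^2$.
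\end{proof}

We record the consequences that will be used. By Cauchy--Schwarz, $\|\sqrt{r_i}-\sqrt{r_j}\|_2^2\le\mathcal I|i-j|/L$. Since $r_0$ is deterministic,
\begin{equation}\label{transport}
\int|r_i-r_j|\,dx\le C(1+\mathcal I)\sqrt{|i-j|/L} .
\end{equation}
Next let
$$\Pi_i(h)=\E\sum_{k\ne l\text{ at }i}\int_0^1h(\eta\setminus\{k,l\},x_k,x_l,p)\,dp=\int hf_i .$$
For bounded $h\ge0$,
\begin{equation}\label{coll}
\begin{gathered}
\Pi_i(h)\le2\Pi_i(h\circ\iota)+2\|h\|_\infty\mathcal C_i,\\
|\Pi_i(h)-\Pi_i(h\circ\iota)|^2\le2\,\mathcal C_i\,\Pi_i(h^2+h^2\circ\iota).
\end{gathered}
\end{equation}
The first of these and \eqref{mom} give, for $0<s_0<s_1$,
\begin{equation}\label{slow}
\limsup_{L\to\infty}\big\langle\mathbf 1\{s_0\le s\le s_1,\ \min(x,\tx)<\delta\}\big\rangle_2\le C(s_0,s_1)\,\delta .
\end{equation}

\subsection{Limit profiles}

Let $\Xi_L=\frac1L\sum_k\delta_{(y_k,x_k)}$, a measure on $[0,1]\times[0,\infty)$. We use the topology of convergence against continuous functions bounded by $C(1+x)$. By \eqref{mom} the laws of $\Xi_L$ are tight. Fix a subsequence along which $\Xi_L\to\Xi$ in law. To prove Theorem \ref{t:prof} we must identify $\Xi$.

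A \emph{local weight} is a bounded continuous function $w(\Xi,y)$ with two properties. For some compact interval $I\subset(0,1)$ and some $N$, it vanishes unless $y\in I$ and $\Xi(I\times[0,\infty))\le N$. And it changes by at most $C(1+x)h$ when an atom of mass $h$ and energy $x$ is added to $\Xi$.

\begin{lemma}\label{l:lim}
Almost surely there are a relatively open set $O\subset[0,1]$ containing $0$ and $1$, and positive continuous functions $n,T$ on $O$ taking the bath values at $0$ and $1$, with the following properties. Define $e,a,b$ by \eqref{eos} and $m_y=m_{n(y),T(y)}$ on $O$, and let all four vanish off $O$. Put
$$\alpha=a/\bar a,\qquad\psi=b/\bar b,\qquad\text{and, on }O,\quad A=\log\alpha,\quad B=\log\psi .$$
\begin{enumerate}
\item[(a)] $\Xi=dy\,m_y(dx)+\Xi^0$, where $\Xi^0$ is carried by $\{x=0\}$ and gives no mass to $O\cap(0,1)$.
\item[(b)] $\sqrt\alpha\in H^1(0,1)$, and $A,B$ are locally $H^1$ on $O$. The function $g\ge0$ defined by $g^2=\alpha(1+A'^2+B'^2)\mathbf 1_O$ satisfies $\E\int g^2<\infty$. For a.e.\ $y$, $\E\alpha(y)\le1$ and $\E\psi(y)\le1$.
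\item[(c)] For every local weight $w$, $\varphi\in C_c(0,\infty)$ and $\tilde\varphi\in C_c[0,\infty)$,
$$\frac1L\E\!\!\sum_{k\ne l,\,X_k=X_l}\!\!w(\Xi_L,y_k)\varphi(x_k)\tilde\varphi(x_l)\to\E\int w(\Xi,y)\,m_y(\varphi)\,\tilde\varphi(x)\,\Xi(dy,dx).$$
\end{enumerate}
\end{lemma}

In particular, $\sup\alpha\le C(1+\int g^2)$ is integrable.

\begin{proof}
\emph{Step 1: regularity in $y$.} For $\varphi\in C^1([0,1];C[0,\infty])$ let
$$\ell(\varphi)=\int\varphi(1,x)r_L\,dx-\int\varphi(0,x)r_0\,dx-\int\partial_y\varphi\,\sqrt x\,d\Xi .$$
For every configuration,
$$\sum_{i=0}^{L-1}\int\varphi(\tfrac iL,x)(r_{i+1}-r_i)\,dx\le\mathcal I+\frac1{2L}\sum_{i=0}^{L-1}\int\varphi(\tfrac iL,x)^2(r_i+r_{i+1})\,dx .$$
Take finitely many test functions $\varphi_j$, and a partition of unity $w_j(\Xi_L)$ by Lipschitz functions of finitely many linear statistics. Sum by parts on the left, multiply by $w_j$, sum over $j$, and use \eqref{mecke}. Replacing $w_j(\eta\setminus k)$ by $w_j(\eta)$ costs $O(1/L)$. In the limit,
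$$\E\sum_jw_j\Big[\ell(\varphi_j)-\int\varphi_j^2\sqrt x\,d\Xi\Big]\le C .$$
Optimizing over the $w_j$ and using separability, we find that the supremum of the bracket over all $\varphi$ has finite mean. By the Riesz theorem, $\ell(\varphi)=\int\varphi\,\xi\sqrt x\,d\Xi$ for some $\xi$ with $\E\int\xi^2\sqrt x\,d\Xi<\infty$.

Taking $\varphi$ independent of $x$ shows that $\sqrt x\,\Xi=dy\,\rho_y(dx)$, with $a(y)=\rho_y(1)$ bounded. It then follows that for $\varphi\in C[0,\infty]$ the function $\rho_y(\varphi)$ is absolutely continuous, takes the bath values at $0$ and $1$, and satisfies
\begin{equation}\label{hell}
|\rho_y(\varphi)'|\le g_0(y)\sqrt{\rho_y(\varphi^2)},\qquad g_0^2=\rho_y(\xi^2),\qquad\E\int g_0^2<\infty .
\end{equation}
Let $O=\{a>0\}$ and $m_y=\rho_y/\sqrt x$. Note that $\sqrt a\in H^1$ and $\E\sup a<\infty$.

\emph{Step 2: proof of (c).} Removing particle $k$ from the argument of $w$ costs $O(1/L)$ by \eqref{mom}. By \eqref{mecke}, the expression becomes
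$$\E\,\frac1L\sum_iw(\Xi_L,\tfrac iL)\sum_{l\text{ at }i}\tilde\varphi(x_l)\int r_i\,\frac{\varphi}{\sqrt x}\,dx .$$
The quantity $\frac1L\sum_i|w|n_i$ is bounded. Hence, by \eqref{transport}, we may replace $r_i$ by the average of $r_j$ over $i<j\le i+\delta L$, at a cost $C\sqrt\delta$. Apply \eqref{mecke} in the reverse direction and let $L\to\infty$, using \eqref{mom} for uniform integrability. This gives the right side of (c) with $m_y(\varphi)$ replaced by its average over $[y,y+\delta]$. Let $\delta\to0$, using continuity and $|m_y(\varphi)|\le C\sup a$.

\emph{Step 3: the energy distribution.} Let $h\ge0$ be continuous with compact support in $(0,\infty)^2\times(0,1)$. Then $h\circ\iota$ has the same properties. By uniform approximation, (c) extends from products to $\int h\,dp$ and $\int h\circ\iota\,dp$. The second inequality in \eqref{coll}, with an arbitrary nonnegative local weight, now shows that $m_y\otimes m_y\otimes dp$ is $\iota$-invariant for a.e.\ $y$, almost surely.

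So under $m_y\otimes m_y$ the ratio $x/s$ is uniform given $s$. That is, $(\partial_x-\partial_{\tx})(m_y\otimes m_y)=0$ in the sense of distributions. If $m_y\ne0$, this forces $\partial_xm_y$ to be a multiple of $m_y$. As $a(y)<\infty$, we get $m_y=m_{n,T}$ for some $n,T>0$, for a.e.\ $y\in O$.

\emph{Step 4: regularity of $T$.} On $O$ put $R_t=\rho_y(e^{-tx})/a$. By \eqref{hell}, $|R_t'|\le2g_0/\sqrt a$. Also $R_t=(1+tT)^{-3/2}$ a.e. Use this formula with $t=1$ to define $T$ on the open set $\{0<R_1<1\}$, which has full measure in $O$. Choosing a rational $t$ close to $1/T(y)$ gives $|(\log T)'|\le Cg_0/\sqrt a$ a.e.\ on this set. Thus $\log T$ cannot blow up inside $O$, and $T$ is positive and continuous on all of $O$. This proves (b), the bounds on the means coming from Fatou's lemma.

\emph{Step 5: frozen particles.} In (c), take $\tilde\varphi\in[0,1]$ supported in $[0,\delta]$ with $\tilde\varphi(0)=1$. By \eqref{slow}, the limit is $O(\delta)$. Hence $\E\int w\,m_y(\varphi)\,d\Xi^0=0$ for all $w,\varphi\ge0$, which proves (a).
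\end{proof}

At this stage the profiles may be random, they may vanish on part of the interval, and frozen particles may sit where they vanish.

\section{A Lyapunov functional}

\subsection{Motivation}

Formally, the macroscopic equations are $\partial_tn=a''$ and $\partial_te=b''$, with \eqref{eos} as constitutive relations. Put $\theta=\psi/\alpha=T/\bar T$, so that
$$n/\bar n=\alpha\theta^{-1/2},\qquad e/\bar e=\alpha\theta^{1/2} .$$
We multiply the two equations by $\bar bP$ and $\bar aQ$, where $P,Q$ are functions of $(\alpha,\psi)$. Since $\bar a,\bar b$ are affine, $J=\bar a\bar b'-\bar a'\bar b$ is constant. For any function $\zeta(y)$, the product rule gives
\begin{equation}\label{prod}
\begin{split}
(\zeta\bar bP)'a'+(\zeta\bar aQ)'b'={}&\zeta\bar a\bar b\,(P'\alpha'+Q'\psi')+J\zeta\,(P\alpha'-Q\psi')\\
&+\zeta'\bar a\bar b\,(P\alpha'+Q\psi')+(\zeta\bar a'\bar bP\alpha+\zeta\bar a\bar b'Q\psi)' .
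\end{split}
\end{equation}
For $\zeta=1$, the distance from equilibrium enters only through the term containing $J$. This term integrates to zero if $P\,d\alpha-Q\,d\psi$ is exact. We therefore want $(\bar bP,\bar aQ)$ to be the gradient of a function of $(n,e)$, with $P\,d\alpha-Q\,d\psi$ exact and $P'\alpha'+Q'\psi'$ positive.

These requirements can be met together. With $h(u|v)=u\log(u/v)-u+v$, let
$$\mathcal H=\int_0^1\bar a\,\big[10\,h(e\,|\,\bar e)+3\,h(e\,|\,\bar Tn)\big]dy .$$
Then $P=2(1-\theta)$ and $Q=2(A+4B)$, and
$$P\,d\alpha-Q\,d\psi=2\,d(\alpha-\psi A-4\psi B+4\psi).$$
Hence, for smooth positive solutions,
\begin{equation}\label{lyap}
\frac{d\mathcal H}{dt}=-2\int_0^1\bar a\,b\,(A'^2+4B'^2)\,dy .
\end{equation}
The same calculation works in any dimension, with $\bar a,\bar b$ harmonic and $J$ divergence free.

We cannot apply \eqref{lyap} to $\Xi$. Its right side has the weight $b$, while Lemma \ref{l:lim} controls only the weight $a$. We will use the following inequality, proved in Sect.~5, for suitable truncations of $\mathcal H$.

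\begin{definition}
A smooth function $\chi(y,n,e)$ on $(0,1)\times(0,\infty)^2$ is \emph{admissible} if it vanishes for $y$ outside a compact interval, all the derivatives $\partial_y^i(n\partial_n)^j(e\partial_e)^k\chi$, including $\chi$ itself, are bounded, and
$$\chi_n\ge0,\qquad\chi_e\le0,\qquad e\,\chi_{ee}\le\tfrac65|\chi_e| .$$
\end{definition}

\begin{proposition}[Dissipation inequality]\label{p:diss}
Let $\chi$ be admissible and $\Phi=n\chi$. Then, with $\Phi_n,\Phi_e$ evaluated along the limit profile,
$$\E\int_O\big[(\Phi_n)'a'+(\Phi_e)'b'\big]dy\le0 .$$
\end{proposition}

The integrand is bounded by $Cg^2$, because $nb/e=\frac32a$.

\subsection{Truncating the functional}

Given a smooth function $K(A,B)>0$, define $(u,v)=\nabla\log K$ and
$$\sigma=\frac{u-v+1}2,\qquad\tau=\frac{u+3v-1}2,\qquad P=-\frac{\sigma K}\alpha,\qquad Q=-\frac{3\tau K}{2\psi}.$$
Let $\chi=-\zeta\bar bK/\alpha$, viewed as a function of $(y,n,e)$ through \eqref{eos}. Since $A=\frac12\log\frac n{\bar n}+\frac12\log\frac e{\bar e}$ and $B=\frac32\log\frac e{\bar e}-\frac12\log\frac n{\bar n}$, we have
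\begin{equation}\label{chider}
n\chi_n=(\sigma-1)\chi,\qquad e\chi_e=\tau\chi,\qquad\Phi_n=\zeta\bar bP,\qquad\Phi_e=\zeta\bar aQ .
\end{equation}
Along any curve $(A(y),B(y))$, and for any function $c(A,B)$,
\begin{align}
\frac{P'\alpha'+Q'\psi'}K={}&\sigma(1-u)A'^2+\tfrac32\tau(1-v)B'^2-(\sigma v+\tfrac32\tau u)A'B'\notag\\
&-\sigma'A'-\tfrac32\tau'B',\label{quad}\\
\frac{P\alpha'-Q\psi'-(cK)'}K={}&-(\sigma+cu)A'+(\tfrac32\tau-cv)B'-c' .\label{flux}
\end{align}
The functional $\mathcal H$ corresponds to $K=\psi e^{-t(A+4B)}$, to first order in $t$. We keep this form on a large set, and bend it slowly so that $K\le R\alpha$ everywhere.

\begin{lemma}\label{l:K}
There are absolute constants $t_0,C$ with the following property. Let $0<t\le t_0$ and $\rho\ge t^{-2}$, and put
$$\mathcal R_0=\{|A|\le t^{-1/2},\,|B|\le\rho\}\ \subset\ \mathcal R_1=\{|A|\le\rho^2,\,|B|\le\rho\}.$$
There exist $R<\infty$, a smooth $K>0$, a smooth bounded $c$ with bounded gradient, and $\mathsf w:\mathbb R^2\to(0,1]$ equal to $4t$ on $\mathcal R_1$, such that:
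\begin{enumerate}
\item[(i)] $K\le R\alpha$ and $K\le C(1+\psi)$ everywhere, and $K\ge\frac12\psi e^{-t(A+4B)}$ on $\mathcal R_0$;
\item[(ii)] $\sigma,\tau>0$, all derivatives of $\log K$ are bounded, and $\chi$ is admissible whenever $0\le\zeta\in C_c^\infty(0,1)$;
\item[(iii)] with $\mathsf m=t^2$ on $\mathcal R_0$ and $\mathsf m=\mathsf w$ elsewhere,
\begin{align*}
P'\alpha'+Q'\psi'&\ge C^{-1}\mathsf wK(A'^2+B'^2),\\
|P\alpha'-Q\psi'-(cK)'|&\le C\,\mathsf mK(|A'|+|B'|).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varsigma$ be smooth and odd, equal to the identity on $[-1,1]$, constant on $[2,\infty)$, with derivative in $[0,1]$. Let $\xi$ be smooth with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$$H=\tfrac12B+(\tfrac12-4t)\,\xi(A/\rho^2)\,\rho\,\varsigma(B/\rho)-\sqrt t\,\varsigma(\sqrt tA).$$
Then $H\le\max(B,0)+2$, and $H=B-t(A+4B)$ on $\mathcal R_0$. Moreover,
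$$H_A\in[-t,0]+O(t^2),\qquad H_B\in[\tfrac12,1-4t],\qquad D^2H=O(t^{3/2}).$$
Outside the box $\mathcal R_2=\{|A|\le2\rho^2,|B|\le2\rho\}$ we have $H_B=\frac12$.

For a small absolute constant $\delta>0$, define
$$K=\big(e^{-\delta H}+(R\alpha)^{-\delta}\big)^{-1/\delta},\qquad\lambda=(Ke^{-H})^\delta\in(0,1).$$
Then
\begin{gather*}
(u,v)=\lambda\nabla H+(1-\lambda)(1,0),\qquad\nabla\lambda=O(\delta\lambda(1-\lambda)),\\
D^2\log K=\lambda D^2H+O(\delta\lambda(1-\lambda)).
\end{gather*}
As $R\to\infty$, $\lambda\to1$ uniformly on $\mathcal R_2$. We take $R$ so large that $1-\lambda\le t^2$ there and that (i) holds.

For (ii), let $\sigma_H,\tau_H$ be the values of $\sigma,\tau$ for $e^H$ in place of $K$. Then $0<\sigma_H<1$ and $\tau_H\ge\frac15$, while $1-\sigma=\lambda(1-\sigma_H)$ and $\tau=\lambda\tau_H$. The signs of $\chi_n,\chi_e$ follow from \eqref{chider}. Also, where $\zeta>0$,
$$e\chi_{ee}/|\chi_e|=1-\tau-e\,\partial_e\log\tau\le1+O(\delta+t^{3/2})\le\tfrac65 .$$

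For (iii), let $c=\lambda c_*-(1-\lambda)$, where $c_*=\frac32(1-\frac{13}2t)/(1-4t)$.

\emph{Inside $\mathcal R_2$}, put $\mathsf w=1-H_B\in[4t,\frac12]$. Up to errors $O(t^2)$, we have $u\in[-t,0]$ and $v=1-\mathsf w$, so $\sigma\in[\frac38\mathsf w,\frac12\mathsf w]$ and $\tau\in[\frac29,1]$. Thus, up to the same errors,
$$\sigma(1-u)\ge\tfrac38\mathsf w,\qquad\tfrac32\tau(1-v)\ge\tfrac13\mathsf w,\qquad|\sigma v+\tfrac32\tau u|\le\tfrac12\mathsf w .$$
Since $4\cdot\frac38\cdot\frac13>\frac14$, and the last two terms of \eqref{quad} are $O(t^{3/2})(A'^2+B'^2)$, the first inequality follows.

The coefficients in \eqref{flux} are $O(\mathsf w)$, since $c=\frac32+O(t)$ and $\tau-v=O(\mathsf w)$. On $\mathcal R_0$, up to $O(t^2)$,
$$(u,v,\sigma,\tau)=(-t,\ 1-4t,\ \tfrac32t,\ 1-\tfrac{13}2t).$$
There both $\sigma+cu$ and $\frac32\tau-cv$ are $O(t^2)$, as is $\nabla c$.

\emph{Outside $\mathcal R_2$}, put $\mathsf w=\lambda$. Up to errors $O(\lambda t)$,
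$$(u,v,\sigma,\tau)=(1-\lambda,\ \tfrac12\lambda,\ 1-\tfrac34\lambda,\ \tfrac14\lambda).$$
Hence \eqref{quad} divided by $\lambda$ equals
$$(1-\tfrac34\lambda)A'^2+\tfrac38(1-\tfrac12\lambda)B'^2-(\tfrac78-\tfrac34\lambda)A'B'+O(\delta+t)(A'^2+B'^2).$$
The explicit form is positive definite uniformly in $\lambda\in[0,1]$, because
$$\tfrac32(1-\tfrac34\lambda)(1-\tfrac12\lambda)-(\tfrac78-\tfrac34\lambda)^2=\tfrac{47}{64}-\tfrac9{16}\lambda\ge\tfrac{11}{64}.$$
Finally, $\sigma$ and $u$ are $1+O(\lambda)$, $c=-1+O(\lambda)$, and $\tau,v,\nabla c$ are $O(\lambda)$. So the coefficients in \eqref{flux} are $O(\lambda)$.
\end{proof}

\subsection{Consequences of the dissipation inequality}

\begin{proof}[Proof of Theorem \ref{t:prof} assuming Proposition \ref{p:diss}]
Take $K$ from Lemma \ref{l:K}. The functions $P\alpha$, $Q\psi$ and $cK$ are $O(\alpha)$ and have derivatives $O(g^2)$ on $O$. Extended by zero, they are absolutely continuous on $[0,1]$. Proposition \ref{p:diss} and \eqref{prod} therefore give
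\begin{equation}\label{withzeta}
\E\int_O\Big[\zeta\bar a\bar b(P'\alpha'+Q'\psi')+J\zeta(P\alpha'-Q\psi')+\zeta'\bar a\bar b(P\alpha'+Q\psi')\Big]\le0 .
\end{equation}

\emph{Step 1: removing $\zeta$.} We find cutoffs $\zeta\to1$, with $0\le\zeta\le1$, along which the last term has nonnegative lower limit. Constants in this step may depend on $K$. We treat the endpoint $0$; the other is symmetric.

Let $P_0,Q_0<0$ be the values of $P,Q$ at $\alpha=\psi=1$. Let $\pi$ be a smooth function with $0\le\pi(\theta)\le\theta$, equal to $\theta$ on $[0,2]$ and constant for large $\theta$. Put $Y=P_0\alpha+Q_0\alpha\pi(\theta)$, extended by zero off $O$. Then
$$|P\alpha'+Q\psi'-Y'|\le Cg\sqrt\alpha\,\min(1,|A|+|B|)\le Cg\Big(y\int_0^yg^2\Big)^{1/2}.$$
To see the second inequality, let $\gamma=\int_0^yg$. If $\gamma\le1$, then $\alpha$ is comparable to $1$ on $[0,y]$ and $|A|+|B|\le C\gamma$. If $\gamma>1$, then $\sqrt\alpha\le C\gamma$.

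By Lemma \ref{l:lim}(b), $d(y)=\E Y(y)-Y(0)$ is nonnegative. By dominated convergence, $d(y)\to0$ as $y\to0$. For $0<r'<r/2$, choose $\zeta$ rising from $0$ to $1$ on $[r',2r]$, in such a way that $\varpi=\zeta'\bar a\bar b$ increases on $[r',2r']$, is nonincreasing on $[2r',2r]$, and is at most $C/r$. Since $\E\int\varpi Y'=-\int\varpi'd$,
$$\E\int_O\varpi(P\alpha'+Q\psi')\ge-C\,\E\int_0^{2r}g^2-\frac Cr\sup_{[0,2r']}d .$$
The right side tends to $0$ as $r'\to0$ and then $r\to0$.

\emph{Step 2: the profile is $(\bar a,\bar b)$.} The function $cK$ has the same value at $0$ and $1$. So \eqref{withzeta} and Step 1 give
$$\E\int_O\bar a\bar b(P'\alpha'+Q'\psi')\le|J|\,\E\int_O|P\alpha'-Q\psi'-(cK)'| ,$$
and both sides are finite. By Lemma \ref{l:K}(iii) and Young's inequality,
$$\E\int_O\mathsf wK(A'^2+B'^2)\le C\,\E\int_OK\,\frac{\mathsf m^2}{\mathsf w},$$
where now $C$ depends only on the baths.

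Let $\mathcal K\subset\mathbb R^2$ be compact. For small $t$ it lies in $\mathcal R_0$, and $K\ge\psi/4$ on it. Thus
$$t\,\E\int_O\mathbf 1_{\mathcal K}\,\psi(A'^2+B'^2)\le C\,\E\int_O(1+\psi)\Big[t^3+t\,\mathbf 1_{\{|A|>t^{-1/2}\}}+\mathbf 1_{\mathcal R_1^c}\Big],$$
the indicators being evaluated at $(A,B)$. Recall that $\E\int\psi\le1$. Let $\rho\to\infty$, divide by $t$, and let $t\to0$. We conclude that $A'=B'=0$ a.e.\ on $O$, almost surely.

On the component of $O$ containing $0$ we therefore have $\alpha=\psi=1$. Since $\alpha$ is continuous on $[0,1]$, this component is all of $[0,1]$. By Lemma \ref{l:lim}(a), $\Xi=dy\,\bar m_y(dx)$ over $(0,1)$. The subsequence was arbitrary, and the theorem follows.
\end{proof}

\section{Proof of the dissipation inequality}

We apply stationarity to a version of $\int n\chi$ in which the arguments of $\chi$ are smoothed on a scale $\eps$, but the factor $n$ is not. Constants in this section may depend on $\chi$.

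\subsection{The limit $L\to\infty$}

Let $I\subset(0,1)$ be a compact interval outside which $\chi$ vanishes. Choose $d_0>0$ and $\vartheta,\omega\in C_c^\infty(0,1)$ with values in $[0,1]$, such that $\vartheta=1$ on the $3d_0$-neighborhood of $I$ and $\omega=1$ on the support of $\vartheta$. We use the kernel
$$\kappa_\eps(z)=2\eps^{-1}(1+|z|/\eps)^{-5},\qquad\kappa_\eps''=\gamma_\eps-20\eps^{-2}\delta_0,\qquad\gamma_\eps(z)=60\eps^{-3}(1+|z|/\eps)^{-7}.$$
Note that $\int\kappa_\eps=1$, $\int\gamma_\eps=20\eps^{-2}$ and $\int z^2\gamma_\eps=2$. Away from $0$, $\frac65\kappa_\eps'^2=\kappa_\eps\gamma_\eps$.

Let $k(y,z)=\kappa_\eps(y-z)\vartheta(z)$. In the second derivatives below, the Dirac part is omitted unless we say otherwise. Since $\vartheta'^2\le C\vartheta$, for $y\in I$ we have
\begin{equation}\label{kern}
k_{zz}=\gamma_\eps(y-z)\vartheta(z)+O(\eps^4),\qquad\tfrac65k_z^2/k-k_{zz}\le C\eps^4 .
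\end{equation}

For $\Xi$, or for $\Xi_L$ in its place, define
\begin{gather*}
V(y)=(V_1,V_2)(y)=(\eps,\eps)+\int k(y,z)\,(1,x)\,\Xi(dz,dx),\qquad\hat\chi(y)=\chi(y,V(y)),\\
Z=\int\hat\chi(y)\,d\Xi,\qquad\mathcal M=\int\omega(y)\,d\Xi .
\end{gather*}
Componentwise, $|V'|\le CV/\eps$ and $|V''|\le CV/\eps^2$. Hence $\hat\chi'$ and $\hat\chi''$ are bounded by a constant $C_\eps$ independent of $\Xi$. Let $\Theta$ denote $\Theta_0(\mathcal M/N)$, where $\Theta_0$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

For the limit $\Xi$, let $U(dy)=(n(dy),e(dy))$ be the mass and energy measures, frozen particles included. Put
$$F=(a,b),\qquad W(dy)=(W_1,W_2)(dy)=(\chi_n,\chi_e)(y,V(y))\,n(dy),$$
and, with $\chi_n,\chi_e$ evaluated at $(y,V(y))$,
\begin{equation}\label{Deps}
\begin{split}
\mathcal D_\eps={}&\int a\,\hat\chi''\,dy+\iint W(dy)\cdot F(z)\,k_{zz}(y,z)\,dz\\
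&-20\eps^{-2}\int_O\big[2na\,\chi_n+(nb+ea)\chi_e\big]dy .
\end{split}
\end{equation}

\begin{lemma}\label{l:micro}
For $N\ge2$ and $\eps\le1$, we have $\E[\Theta\mathcal D_\eps]\ge-CN\eps^3-CN^{-1/2}$.
\end{lemma}

\begin{proof}
The function $\Theta Z$ of $\Xi_L$ is bounded. For large $L$ it changes only at jumps inside the chain, whose total rate is integrable. Thus $\E\,L^2\LL(\Theta Z)=0$.

We have $|Z|\le C\mathcal M$, and therefore
$$|Z\,L^2\LL\Theta|\le C\,\mathbf 1_{\{\mathcal M\ge N-1\}}\frac1L\sum_ia_i .$$
By \eqref{mom} this has mean at most $CN^{-1/2}$. A jump of particle $l$ changes $\Theta$ by $O(L^{-2})$. When it does change $\Theta$, it changes $Z$ by at most $C_{\eps,N}(1+x_l)L^{-2}$. So the term in $L^2\LL(\Theta Z)$ containing the product of the two increments has mean $O(1/L)$. It remains to prove
\begin{equation}\label{goal}
\limsup_{L\to\infty}\E[\Theta\,L^2\LL Z]\le\E[\Theta\mathcal D_\eps]+CN\eps^3 .
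\end{equation}

Regard $Z$ as a function of the position $z$ of particle $l$, the others being fixed. It is piecewise smooth, with corners only at the positions of other particles. Its second difference times $L^2$ is a weighted average of $Z_{zz}$ over $|z-y_l|<1/L$, plus $L$ times the jump of $Z_z$ at $y_l$. This splits $L^2\LL Z$ into three parts. In treating the first two, we separate the particles $l$ with $x_l\le M$ from the others by a continuous cutoff, and let $M\to\infty$ after $L\to\infty$.

\emph{The particle's own term.} The smooth part of the summand of $Z$ belonging to $l$ contributes $L^{-1}\sqrt{x_l}$ times a quantity bounded by $C_\eps$. The total from $x_l>M$ has mean at most $C_\eps/M$. For $x_l\le M$, removing $l$ from $V$ has an effect $O(1/L)$. When $\Xi_L\to\Xi$, the functions $V$ and $V''$ converge uniformly, and $V'$ converges continuously at every point that is not an atom of $n(dy)$. Since the limit of $\sqrt x\,\Xi_L$ has a density in $y$, and \eqref{mom} gives uniform integrability, we obtain the first term of \eqref{Deps}.

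\emph{Its effect on the other particles.} With $x=x_l$, the smooth part of the summand belonging to $j\ne l$ contributes $L^{-2}\sqrt x$ times an average of
$$k_{zz}(\chi_n+x\chi_e)+L^{-1}k_z^2\,(\chi_{nn}+2x\chi_{ne}+x^2\chi_{ee}),\qquad k=k(y_j,z).$$
On the support of $\Theta$, at most $2NL$ particles $j$ lie in $I$. For $x\le M$ the second summand is $O(1/L)$, and we obtain the second term of \eqref{Deps}. For $x>M$, the terms with $\chi_n,\chi_{nn},\chi_{ne}$ have total mean at most $C_{\eps,N}(M^{-1}+L^{-1})$.

The other two terms are not known to be small, but they have almost the right sign. The second argument $V_2$ of $\chi$ is at least $xk/L$, and at least $\eps$. By admissibility and \eqref{kern},
$$xk_{zz}\chi_e+L^{-1}x^2k_z^2\chi_{ee}\le x|\chi_e|\big(\tfrac65k_z^2/k-k_{zz}\big)\le C\eps^3x .$$
Their total mean is therefore at most $CN\eps^3$.

\emph{The corners.} These contribute exactly
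$$-\frac{20}{\eps^2L}\sum_{j\ne l,\ X_j=X_l}\Big[2\sqrt{x_l}\,\chi_n+\big(x_l^{3/2}+\sqrt{x_l}\,x_j\big)\chi_e\Big](y_l,V(y_l)).$$
The functions $\Theta\chi_n$ and $\Theta\chi_e$ are local weights. So Lemma \ref{l:lim}(c) gives the limit when both energies are cut off to a compact subset of $(0,\infty)$. The rest of the $\chi_n$ term is nonpositive and can be dropped.

The rest of the $\chi_e$ term is at most $C_\eps\langle s^{3/2}\mathbf 1_E\rangle_2$, where $E$ is the event that one of the energies lies outside the compact set. By \eqref{mom}, the pairs with $s<s_0$ or $s>s_1$ contribute at most $C_\eps(s_0+s_1^{-1/2})$. The remaining pairs are handled by \eqref{slow}. Removing the cutoffs gives the last term of \eqref{Deps}, and \eqref{goal} follows.
\end{proof}

\subsection{The limit $\eps\to0$}

\begin{lemma}\label{l:macro}
For each $N$,
$$\limsup_{\eps\to0}\E[\Theta\mathcal D_\eps]\le-\E\Big[\Theta\int_O\big[(\Phi_n)'a'+(\Phi_e)'b'\big]dy\Big].$$
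\end{lemma}

Proposition \ref{p:diss} follows from Lemmas \ref{l:micro} and \ref{l:macro} on letting $N\to\infty$, by dominated convergence.

\begin{proof}
The distributional second derivative of $\hat\chi$ is
$$\hat\chi''dy-20\eps^{-2}\big(\chi_n\,n(dy)+\chi_e\,e(dy)\big).$$
Also $a$ is absolutely continuous, and $F=0$ off $O$. Using \eqref{kern}, we can therefore write
\begin{equation}\label{split}
\mathcal D_\eps=-\int_Oa'\hat\chi'\,dy+\iint\gamma_\eps(y-z)\,W(dy)\cdot\big(\vartheta F(z)-F(y)\big)dz+O\big(\eps^3\mathcal M\|F\|_{L^1}\big).
\end{equation}
The last term is negligible after multiplication by $\Theta$.

\emph{Step 1: a radius of regularity.} Let $g^*$ be the centered Hardy--Littlewood maximal function of $g$. Define
$$D(y)=\min\Big(d_0,\ \frac{\sqrt{\alpha(y)}}{2g^*(y)}\Big)\ \text{ on }O,\qquad D=0\ \text{ off }O,\qquad\Gamma=\alpha+(g^*)^2 .$$
By the $L^2$ maximal inequality, $\E\int\Gamma<\infty$. Almost everywhere on $O$ we have $D>0$ and $a/D^2\le C\Gamma$.

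Fix such a point $y$, and write $D=D(y)$. Since $|(\sqrt\alpha)'|\le g/2$, for $z\in[0,1]$ with $|z-y|\le D$ we have $|\sqrt{\alpha(z)}-\sqrt{\alpha(y)}|\le\frac12\sqrt{\alpha(y)}$. Then $|A(z)-A(y)|+|B(z)-B(y)|\le C|z-y|/D$. Consequently, for each of $n,e,a,b$,
\begin{equation}\label{osc}
\text{the ratio of its values at $z$ and $y$ is }\exp\big(O(|z-y|/D)\big).
\end{equation}
If in addition $y$ is within $d_0$ of $I$ and $|z-y|\le D/2$, then componentwise
\begin{equation}\label{Vest}
V(z)\ge c\,U(y)\min\Big(1,\frac D\eps\Big),\qquad|V'(z)|\le C\,\frac{V(z)}D\Big(1+\frac{|z-y|}\eps\Big),
\end{equation}
where $U(y)=(n(y),e(y))$.

The first bound follows from \eqref{osc}. For the second, split the convolution at distance $D/2$ from $z$. On the outer part, $|\kappa_\eps'|\le10\kappa_\eps/D$, whatever mass lies there. On the inner part, subtract $U(y)$, using that $\kappa_\eps'$ is odd. By \eqref{osc}, the inner part is at most
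$$\frac{CU(y)}D\int_{|h|\le D/2}|\kappa_\eps'(h)|(|h|+|z-y|)\,dh\le\frac{CU(y)}D\min\Big(1,\frac D\eps\Big)\Big(1+\frac{|z-y|}\eps\Big).$$

Finally, let $y\in O\cap I$ be a point where $U$ is differentiable. At any fixed distance from $0$, $\kappa_\eps$ and $\kappa_\eps'$ are $O(\eps^4)$. Hence, for each fixed $h$,
\begin{equation}\label{Vconv}
V(y)\to U(y),\qquad V'(y)\to U'(y),\qquad\frac{V(y+\eps h)-V(y)}\eps\to hU'(y).
\end{equation}

\emph{Step 2: the first term of \eqref{split}.} We have $|a'|\le Cg\sqrt\alpha$, and $|\hat\chi'|\le C/D$ by \eqref{Vest}. So $|a'\hat\chi'|\le C\Gamma$ a.e. By \eqref{Vconv}, this term converges in mean to $-\int_Oa'\,\chi(y,U(y))'\,dy$.

\emph{Step 3: distant pairs.} We split the double integral using the symmetric set
$$\mathcal N=\{(y,z):|y-z|<\tfrac12\max(D(y),D(z))\}.$$
Recall that $W_1\ge0\ge W_2$. Off $\mathcal N$ we drop the nonpositive terms $W_2(dy)\,\vartheta b(z)$ and $-W_1(dy)\,a(y)$. Two terms remain.

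The first is $|W_2(dy)|\,b(y)$, with $y\in O$. By \eqref{Vest}, its density is at most $Cnb/V_2\le Ca\max(1,\eps/D)$. Integrating $\gamma_\eps(y-z)$ over $|z-y|\ge D/2$ gives the bound
$$Ca\max(1,\eps/D)\,\eps^{-2}\min\big(1,(\eps/D)^6\big).$$
This is at most $C\Gamma(y)$, and it tends to $0$ for a.e.\ $y$.

The second is $W_1(dy)\,\vartheta a(z)$, with $z\in O$. Every interval of length $\eps$ has $W_1$-measure at most $C\eps$, because $\chi_n\le C/V_1$, and $V_1$ on that interval is at least $c/\eps$ times the mass that the interval contains in $I$. Integrating over $|y-z|\ge D(z)/2$ gives the bound
$$Ca(z)\,\eps^{-2}\min\big(1,(\eps/D(z))^6\big).$$
This is at most $C\Gamma(z)$, and it tends to $0$ for a.e.\ $z$. So the upper limit of the mean contribution of distant pairs is at most $0$.

\emph{Step 4: close pairs.} On $\mathcal N$ both points lie in $O$, so $W$ has a density, and $\vartheta=1$ wherever it matters. After symmetrization the contribution is $\int_Oj_\eps(y)\,dy$, where
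$$j_\eps(y)=-\frac12\int_{(y,z)\in\mathcal N}\gamma_\eps(y-z)\,\big(W(y)-W(z)\big)\cdot\big(F(y)-F(z)\big)\,dz .$$
Suppose that $D=D(y)\ge D(z)$, and let $h=|y-z|<D/2$. By \eqref{osc}, \eqref{Vest} and the bounds on the derivatives of $\chi$,
$$|W_1(y)-W_1(z)|+\frac{e(y)}{n(y)}|W_2(y)-W_2(z)|\le C\max\Big(1,\frac\eps D\Big)\frac hD\Big(1+\frac h\eps\Big).$$
The increments of $a$ and $b$ are at most $Ca(y)h/D$ and $Cb(y)h/D$. Since $\max(1,\eps/D)\le(\eps+h)/h$, the integrand in $j_\eps$ is bounded on all of $\mathcal N$ by
$$C\pi_\eps(y-z)\big(\Gamma(y)+\Gamma(z)\big),\qquad\pi_\eps(h)=\eps^{-1}(1+|h|/\eps)^{-4}.$$
Thus $|j_\eps|\le C(\Gamma+\pi_\eps*\Gamma)$. The right side converges in $L^1$ of probability times Lebesgue measure, so the $j_\eps$ are uniformly integrable.

For a.e.\ $y\in O$, the part of $j_\eps(y)$ with $|z-y|\ge D(y)/2$ tends to $0$, since $\pi_\eps=O(\eps^3)$ there. On the other part the bound above holds with $\Gamma(y)$ alone, and we substitute $z=y+\eps h$. By \eqref{Vconv}, dominated convergence and $\int z^2\gamma_\eps=2$,
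$$j_\eps\to-(n\chi_n)'a'-(n\chi_e)'b',$$
with $\chi$ now evaluated at $(y,U(y))$. The convergence holds in mean by uniform integrability. Adding Steps 2--4, and using $\Phi_n=\chi+n\chi_n$ and $\Phi_e=n\chi_e$, proves the lemma.
\end{proof}

\section{LTE and Fourier's law}

Theorem \ref{t:prof} concerns spatial averages. Estimate \eqref{transport} holds for every pair of sites, and it transfers this information to individual sites.

\begin{proof}[Proof of Theorem \ref{t:lte}]
Let $\varphi\in C_c(0,\infty)$, let $h_L$ be uniformly bounded functions of the configuration on $i_L+S$, and let $i\in i_L+S$. We claim that
\begin{equation}\label{stein}
\E\sum_{k\text{ at }i}\varphi(x_k)h_L(\eta\setminus k)-\bar m_y(\varphi)\,\E h_L\longrightarrow0 .
\end{equation}
Choose an interval of length $\delta$, compactly contained in $(0,1)$, at distance $\delta$ from $y$. By \eqref{mecke} and \eqref{transport}, we may replace the site $i$ in the sum by an average over the sites of this interval, at a cost $C\sqrt\delta$. Removing a particle from these sites does not affect $h_L$. By Theorem \ref{t:prof} and \eqref{mom}, the averaged sum converges in mean to the average of $\bar m_z(\varphi)$ over the interval. Letting $\delta\to0$ proves \eqref{stein}.

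Now let $\varphi_j\in C_c(0,\infty)$, $j\in S$, be nonnegative, and put
$$\Lambda_L(t)=\E\exp\Big(-t\sum_{j\in S}\ \sum_{k\text{ at }i_L+j}\varphi_j(x_k)\Big).$$
By \eqref{stein},
$$\frac{d\Lambda_L}{dt}=-\Lambda_L(t)\sum_j\bar m_y(\varphi_je^{-t\varphi_j})+o(1),$$
with an error that is bounded uniformly in $t$ and $L$. Hence $\Lambda_L(1)\to\exp(-\sum_j\bar m_y(1-e^{-\varphi_j}))$. This is the Laplace functional of the Gibbs state. We thus have the asserted convergence for the particles with energy in any compact subset of $(0,\infty)$.

It remains to exclude very fast and very slow particles. The probability of an energy above $M$ at site $i$ is at most $CM^{-3/2}$, by Proposition \ref{p:ness}. Let $\delta<\frac12$, and let $h_L$ be the fraction of the particles at $i$ that have energy below $\delta$, with $h_L=0$ if the site is empty. Take a nonzero $\varphi$ with values in $[0,1]$, supported in $[1,2]$. The first expectation in \eqref{stein} is then
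$$\Pi_i\Big(\frac{\varphi(x)\mathbf 1_{\{\tx<\delta\}}}{n_i+1}\Big),$$
where $n_i$ counts the particles outside the pair. A pair with $s\ge1$ contains a particle of energy at least $\frac12$. So by \eqref{coll} this quantity is at most $C\delta\,\E a_i+C/L$. Therefore $\limsup\E h_L\le C\delta$.

The number of particles at $i$ with energy at least $\delta$ is asymptotically Poisson, with mean at most $\bar n(y)$. It exceeds $\delta^{-1/4}$ with limiting probability at most $C\delta^{1/4}$. If it does not, and there is a particle of energy below $\delta$, then $h_L\ge\delta^{1/4}/2$. So a slow particle is present with limiting probability at most $C\delta^{1/4}$. This proves convergence in distribution.

Finally, $a_i$ and $b_i$ converge in distribution, and by Proposition \ref{p:ness} their means converge to the means of the limits. They are therefore uniformly integrable. So is $e_i\le a_i+b_i$, and $\E e_i\to\bar n(y)\bar T(y)$.
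\end{proof}

\begin{proof}[Proof of Theorem \ref{t:four}]
By Proposition \ref{p:ness}, $Lj_L^n=-\bar a'$ and $Lj_L^e=-\bar b'$. Theorem \ref{t:lte} identifies the local density and temperature as $\bar n$ and $\bar T$, for which $\bar a=\frac{\sqrt\pi}2\bar n\sqrt{\bar T}$ and $\bar b=\frac32\bar a\bar T$. Hence
$$L\big(j_L^e-\tfrac32\bar Tj_L^n\big)=-\tfrac32\bar a\,\bar T'=-\tfrac{3\sqrt\pi}4\,\bar n\sqrt{\bar T}\;\bar T' .\qedhere$$
\end{proof}

\end{document}
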